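\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bif}{\mathrm{bif}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[A Schwarz lemma for Green currents]{A Schwarz lemma for Green currents
and uniform perfectness in complex dynamics}
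\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Green current of a holomorphic endomorphism of $\bP^k$ of degree
$>1$ satisfies a Schwarz lemma: on every holomorphic disk of mass at most $m_0<1$,
the proportion of the mass lying in the subdisk of radius $r$ is $O(r^\beta)$,
uniformly in the disk. We determine the supremum of the admissible exponents, and
prove a similar inequality for the bifurcation measures of rational functions.
Consequently, Julia sets are uniformly perfect on every projective line, and the
bifurcation locus of every one-parameter family of rational functions is locally
uniformly perfect. We also show that attracting and semi-parabolic basins in
$\bP^k$ are hyperconvex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\pi:\bC^{k+1}\setminus\{0\}\to\bP^k$, $k\ge1$, be the projection onto the
complex projective space, and let $\|\cdot\|$ be the Euclidean norm. We equip
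$\bP^k$ with the chordal distance
\begin{gather*}
 [z,w]:=\frac{\|Z\wedge W\|}{\|Z\|\,\|W\|},\qquad \pi(Z)=z,\ \pi(W)=w,
\end{gather*}
write $B(x,r)$ for its open balls, and measure tangent vectors in the
corresponding Fubini--Study metric. We normalize $dd^c$ by
$dd^c\log|\zeta|=\delta_0$ on $\bC$. The Fubini--Study form $\omega$, given by
$\pi^*\omega=dd^c\log\|\cdot\|$, then has mass $1$ on each line. Put
$\bD_r:=\{\zeta\in\bC:|\zeta|<r\}$ and $\bD:=\bD_1$.

\subsection{Green currents and bifurcation measures}
Let $f$ be a holomorphic endomorphism of $\bP^k$ of degree $d>1$, and let
$F:\bC^{k+1}\to\bC^{k+1}$ be a homogeneous polynomial lift of $f$. The Green
function
\begin{gather*}
 G_F:=\lim_{n\to\infty}d^{-n}\log\|F^n\|
\end{gather*}
is continuous and plurisubharmonic on $\bC^{k+1}\setminus\{0\}$, and the Green
current $T$ of $f$ is defined by $\pi^*T=dd^cG_F$. The Fatou set $\sF(f)$ is the
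largest open set on which $(f^n)$ is normal, and the Julia set $\sJ(f)$ is its
complement. By Forn{\ae}ss--Sibony, Hubbard--Papadopol \cite{HP94}, and Ueda
\cite{Ueda94},
\begin{gather}
 \supp T=\sJ(f)\label{eq:supp}
\end{gather}
(see the survey \cite{DS10}). When $k=1$, $T$ is the measure of maximal entropy
of $f$. Set
\begin{gather*}
 \chi_f:=\lim_{n\to\infty}\frac1n\log\max_{\bP^k}\|Df^n\|
 \quad\text{and}\quad \beta_f:=\frac{\log d}{\chi_f}.
\end{gather*}
Since $(f^n)^*\omega$ has mass $d^n$ on each line, we have $\beta_f\in(0,2]$.

Let $\Rat_d$ be the space of rational functions on $\bP^1$ of degree $d>1$. The
bifurcation measure of a holomorphic family $(f_\zeta)_{\zeta\in\bD}$ in $\Rat_d$
is
\begin{gather*}
 \mu_\bif:=dd^c_\zeta\,\Lambda(f_\zeta),
\end{gather*}
where $\Lambda$ is the Lyapunov exponent of the measure of maximal entropy. By
DeMarco \cite{DeMarco01,DeMarco03}, its support is the bifurcation locus of the
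family.

\subsection{Uniformly perfect subsets in $\bP^k$}

\begin{definition}
Let $c\in(0,1)$. A non-empty compact subset $E$ in $\bP^k$ is $c$-uniformly
perfect if for every $x\in E$ and every $r\in(0,1]$, some $y\in E$ satisfies
$cr\le[x,y]\le r$.
\end{definition}

Eremenko \cite{Eremenko92}, Hinkkanen \cite{Hinkkanen93}, and Ma\~n\'e--da Rocha
\cite{MR92} proved that $\sJ(f)$ is uniformly perfect when $k=1$. When $k\ge2$,
$\sJ(f)$ is connected, so the meaningful question concerns its slices by lines
and by holomorphic disks. The same question arises for bifurcation loci. These
contain small copies of (generalized) Mandelbrot sets near each of their points
(McMullen \cite{McMullen00}), but this gives no control at a prescribed scale. To
our knowledge, neither question has been answered.

The known general estimate is the H\"older continuity of $G_F$ and $\Lambda$
(see \cite{DS10,BB07}). It bounds the mass of a small disk by a power of its
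radius. It does not compare the masses of two small concentric disks, so it does
not prevent a tiny piece of the support from being isolated by a very wide
annulus. Our results provide this comparison.

\subsection{The principal results}
The first one is a Schwarz lemma for $T$.

\begin{mainth}\label{th:schwarz}
Let $f$ be a holomorphic endomorphism of $\bP^k$ of degree $d>1$, with Green
current $T$. Then for every $\beta\in(0,\beta_f)$ and every $m_0\in(0,1)$, there
is $C>0$ such that every holomorphic map $\phi:\bD\to\bP^k$ with
$(\phi^*T)(\bD)\le m_0$ satisfies
\begin{gather}
 (\phi^*T)(\bD_r)\le Cr^\beta\cdot(\phi^*T)(\bD)\quad\text{for every }r\in(0,1].
 \label{eq:schwarz}
\end{gather}
For every $f$, this assertion fails when $\beta>\beta_f$, and also when $m_0=1$.
\end{mainth}

In particular, for every $\beta\in(0,\beta_f)$, the trace measure
$\sigma_T:=T\wedge\omega^{k-1}$ satisfies
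\begin{gather}
 \sigma_T(B(x,r))\le C\Bigl(\frac rR\Bigr)^{2k-2+\beta}\sigma_T(B(x,R))
 \quad(x\in\bP^k,\ 0<r\le R\le1),\label{eq:trace}
\end{gather}
which improves Lelong's monotonicity by a power at all points and scales.
Theorem \ref{th:schwarz} and \eqref{eq:trace} are proved in Section
\ref{sec:schwarz}.

When $k=1$, the estimate \eqref{eq:trace} with some exponent follows from the
uniform perfectness of $\sJ(f)$ in two cases. One is that of polynomials, where
$T$ is a harmonic measure. The other is that of a doubling measure $T$, which
occurs exactly for the semi-hyperbolic maps (Rivera-Letelier \cite{RL10}).
Theorem \ref{th:schwarz} requires neither assumption.

The second principal result is the counterpart in parameter spaces, where no
restriction on the mass is needed.

\begin{mainth}\label{th:bif}
For every $d>1$ and every compact subset $K$ in $\Rat_d$, there are $\beta,C>0$
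and $c\in(0,1)$ such that every holomorphic family $(f_\zeta)_{\zeta\in\bD}$ with
values in $K$ satisfies
\begin{gather*}
 \mu_\bif(\bD_r)\le Cr^\beta\cdot\mu_\bif(\bD)\quad\text{for every }r\in(0,1].
\end{gather*}
Moreover, if the bifurcation locus contains $0$, then it meets
$\{cr\le|\zeta|<r\}$ for every $r\in(0,1]$.
\end{mainth}

Thus the bifurcation locus of every one-parameter family is locally uniformly
perfect, with a constant depending only on a compact set containing the maps.
Theorem \ref{th:bif} is proved in Section \ref{sec:bif}, by means of dynamics on
$\bP^{2d-2}$.

The last two sections concern the boundaries of Fatou components. In Section
\ref{sec:thick}, we deduce that $\sJ(f)\cap\ell$ is $c$-uniformly perfect for
every line $\ell$, with $c$ independent of $\ell$, and that $\sJ(f)$ has uniformly
positive capacity density in $\bP^k$ (Theorem \ref{th:thick}). Hence every Fatou
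component is regular for the Dirichlet problem.

The pluripotential form of this regularity is hyperconvexity. It implies
tautness, and Abate \cite{Abate91} asked whether Fatou components are taut.
Weickert \cite{Weickert03} and Robertson \cite{Robertson03} proved tautness for
attracting basins. Peters--Zeager \cite{PZ12} treated further recurrent components
in $\bP^2$, and proved Kobayashi completeness for attracting basins and for
components with an attracting Riemann surface. In Section \ref{sec:hyperconvex},
we show in every dimension that attracting basins, semi-parabolic basins, and
basins of Siegel disks and Herman rings are hyperconvex, with a H\"older estimate
in the attracting case (Theorem \ref{th:hyperconvex}). This does not cover Siegel
domains or arbitrary non-recurrent components, so we do not settle Abate's
question in general.

\section{Background}\label{sec:background}

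General references for this section are \cite{DS10} and, for families,
\cite{BB07}.

\subsection{Jensen's formula}
Let $M_r(u)$ be the mean of $u$ over $\partial\bD_r$, and $M_0(u):=u(0)$. If $u$
is a difference of continuous subharmonic functions on $\bD$, then
\begin{gather}
 M_R(u)-M_r(u)=\int_r^R(dd^cu)(\bD_t)\frac{dt}{t}\qquad(0\le r<R<1).
 \label{eq:jensen}
\end{gather}

\subsection{Green functions in families}
Let $\cH_d$ be the set of homogeneous polynomial maps $F$ of $\bC^{k+1}$ of degree
$d$ with $F^{-1}(0)=\{0\}$. It is open in a finite dimensional vector space. We
denote by $f$ the endomorphism of $\bP^k$ induced by $F$. For $z=\pi(Z)$, set
\begin{gather*}
 h_F(z):=d^{-1}\log\|F(Z)\|-\log\|Z\|,\qquad g_F(z):=G_F(Z)-\log\|Z\|.
\end{gather*}
The function $(F,z)\mapsto h_F(z)$ is smooth on $\cH_d\times\bP^k$, and by
telescoping,
\begin{gather}
 g_F=\sum_{j=0}^\infty d^{-j}h_F\circ f^j.\label{eq:series}
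\end{gather}
So $g_F(z)$ is continuous in $(F,z)$.

Let $\zeta\mapsto F_\zeta\in\cH_d$ and $a:\bD\to\bP^k$ be holomorphic on $\bD$,
and pick a holomorphic lift $\Phi:\bD\to\bC^{k+1}\setminus\{0\}$ of $a$. The
function $G_{F_\zeta}(\Phi(\zeta))$ is a locally uniform limit of subharmonic
functions, so
\begin{gather*}
 \mu_a:=dd^c_\zeta\,G_{F_\zeta}(\Phi(\zeta))
\end{gather*}
is a positive measure. It is independent of $\Phi$, and equals $a^*T$ if
$F_\zeta$ is constant. Set $a_n(\zeta):=f_\zeta^n(a(\zeta))$ and
$u_n(\zeta):=g_{F_\zeta}(a_n(\zeta))$. From $G_F\circ F=d\cdot G_F$, we get
\begin{gather}
 d^n\mu_a=a_n^*\omega+dd^cu_n\quad\text{for every }n\ge0.\label{eq:transport}
\end{gather}

\subsection{Linear disks}
For orthonormal vectors $X,V\in\bC^{k+1}$, we call
$\iota(\zeta):=\pi(X+\zeta V)$ a unitary parametrization of a line, centered at
$\pi(X)$. It satisfies $[\iota(0),\iota(\zeta)]=|\zeta|/\sqrt{1+|\zeta|^2}$. For a
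fixed $F$, \eqref{eq:jensen} gives
\begin{gather*}
 (\iota^*T)(\bD_R)\log(1/R)\le\log\sqrt2+2\max|g_F|\qquad(0<R<1).
\end{gather*}
Hence for every $m_0>0$, there is $R_0\in(0,1)$ such that
\begin{gather}
 (\iota^*T)(\bD_{R_0})\le m_0\quad\text{for every such }\iota.\label{eq:small}
\end{gather}

\subsection{Disks of area less than one}
The following Montel-type lemma goes back to Dufresnoy \cite{Dufresnoy41} when
$k=1$ (compare also the area-diameter estimate of Briend--Duval \cite{BD01}). We
include a proof, since we use it for all areas less than $1$.

\begin{lemma}\label{th:montel}
For every $A\in(0,1)$, there is $C=C(A,k)$ such that every holomorphic map
$\phi:\bD\to\bP^k$ with $\int_\bD\phi^*\omega\le A$ satisfies $|\phi'|\le C$ on
$\bD_{1/2}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a holomorphic lift of $\phi$, and let $\nu$ be the invariant
probability measure on the unit sphere of linear forms $\xi$ on $\bC^{k+1}$. The
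integral
\begin{gather*}
 c_k:=\int\log\frac{\|Z\|}{|\xi(Z)|}\,d\nu(\xi)
\end{gather*}
has a non-negative integrand, is finite, and does not depend on $Z\ne0$. Putting
$Z=\Phi(\zeta)$ and applying $dd^c$, we see that $\int_\bD\phi^*\omega$ is the
$\nu$-average of the number of zeros of $\xi\circ\Phi$. So the set $E$ of all
$\xi$ for which $\xi\circ\Phi$ has no zeros satisfies $\nu(E)\ge1-A$. The function
\begin{gather*}
 U:=\frac1{\nu(E)}\int_E\log|\xi\circ\Phi|\,d\nu(\xi)
\end{gather*}
satisfies $0\le\log\|\Phi\|-U\le c_k/(1-A)$. It has the mean value property by
Fubini's theorem, so it is harmonic. Write $U=\operatorname{Re}H$ with $H$
holomorphic. The lift $\Psi:=e^{-H}\Phi$ of $\phi$ then satisfies
$1\le\|\Psi\|\le e^{c_k/(1-A)}$. Since $|\phi'|\le\|\Psi'\|/\|\Psi\|$, Cauchy's
estimate concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:schwarz}}\label{sec:schwarz}

We iterate the disk until it is about to become large, and apply a normal family
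argument at that time. This device comes from Ma\~n\'e--da Rocha \cite{MR92}, who
measure size by the diameter. We measure it by the mass, which each iteration
multiplies exactly by $d$. The use of \eqref{eq:transport} to compare mass with
area is standard in bifurcation theory (see \cite{DeMarco01,DF08,DGV20}). With
Theorem \ref{th:bif} in view, we let the map vary along the disk.

\begin{proposition}\label{th:family}
Let $\cF$ be a compact subset in $\cH_d$, and let $L>\sqrt d$ and $C_0>0$ satisfy
\begin{gather}
 \max_{\bP^k}\|Df^j\|\le C_0L^j\quad\text{for every }F\in\cF\text{ and every }j\ge0.
 \label{eq:lip}
\end{gather}
Set $\beta:=\log d/\log L\in(0,2)$. Then for every $m_0\in(0,1)$, there is $C>0$
such that for any holomorphic maps $\zeta\mapsto F_\zeta\in\cF$ and
$a:\bD\to\bP^k$ with $\mu_a(\bD)\le m_0$,
\begin{gather*}
 \mu_a(\bD_r)\le Cr^\beta\cdot\mu_a(\bD)\quad\text{for every }r\in(0,1].
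\end{gather*}
\end{proposition}

\begin{proof}
Below, $C$ denotes constants depending only on $\cF,L,C_0$, and $m_0$. Set
$m:=\mu_a(\bD)$ and $\kappa:=\max_{F\in\cF}\max_{\bP^k}|g_F|$. Fix $r_0\in(0,1)$
so small that
\begin{gather*}
 \frac{2\kappa}{\log(1/r_0)}\le\frac{1-m_0}{2}.
\end{gather*}

\subsection*{(i)} We claim that
\begin{gather}
 \text{if }d^nm\le m_0,\text{ then }|a_n'|\le C\text{ on }\bD_{r_0/2}.
 \label{eq:claim}
\end{gather}
Indeed, by \eqref{eq:transport}, \eqref{eq:jensen}, and $|u_n|\le\kappa$,
\begin{gather*}
 (a_n^*\omega)(\bD_{r_0})\log\frac1{r_0}
 \le\int_{r_0}^1(a_n^*\omega)(\bD_t)\frac{dt}t
 \le d^nm\log\frac1{r_0}+2\kappa.
\end{gather*}
Hence $(a_n^*\omega)(\bD_{r_0})\le(1+m_0)/2<1$, and Lemma \ref{th:montel} applies
to $\zeta\mapsto a_n(r_0\zeta)$.

\subsection*{(ii)} We may assume $m>0$. Let $n\ge0$ be the largest integer with
$d^nm\le m_0$, so that
\begin{gather}
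 d^{-n}<\frac{d}{m_0}\,m.\label{eq:stop}
\end{gather}
By Cauchy's estimate, $\partial_\zeta F_\zeta$ is bounded by $C$ on $\bD_{1/2}$.
Differentiating $a_{n+j}(\zeta)=f_\zeta^j(a_n(\zeta))$, and using \eqref{eq:lip}
and \eqref{eq:claim}, we get for every $j\ge0$
\begin{gather*}
 |a_{n+j}'|\le C_0L^j|a_n'|+C\sum_{i=0}^{j-1}L^i\le CL^j\quad\text{on }\bD_{r_0/2}.
\end{gather*}
The function $w_j(\zeta):=h_{F_\zeta}(a_{n+j}(\zeta))$ is the pullback of the
smooth function $h$ by the holomorphic map
$\zeta\mapsto(F_\zeta,a_{n+j}(\zeta))\in\cF\times\bP^k$. Therefore $|w_j|\le C$
and $|\Delta w_j|\le CL^{2j}$ on $\bD_{r_0/2}$, and so
\begin{gather*}
 |M_r(w_j)-w_j(0)|\le C\min\{1,L^{2j}r^2\}\quad\text{for }0<r<r_0/2.
\end{gather*}
By \eqref{eq:series}, $u_n=\sum_{j\ge0}d^{-j}w_j$. Let $N$ be the least integer
with $L^Nr\ge1$. Since $L^2>d$ and $d=L^\beta$,
\begin{gather*}
 |M_r(u_n)-u_n(0)|\le Cr^2\sum_{j=0}^{N-1}\Bigl(\frac{L^2}d\Bigr)^j
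 +C\sum_{j=N}^\infty d^{-j}\le Cd^{-N}\le Cr^\beta.
\end{gather*}

\subsection*{(iii)} For $0<r<r_0/2$, this estimate together with
\eqref{eq:transport}, \eqref{eq:jensen}, and \eqref{eq:claim} yields
\begin{multline*}
 d^n\mu_a(\bD_{r/2})\log2\le\int_0^rd^n\mu_a(\bD_t)\frac{dt}t\\
 =\int_0^r(a_n^*\omega)(\bD_t)\frac{dt}t+M_r(u_n)-u_n(0)\le Cr^2+Cr^\beta.
\end{multline*}
By \eqref{eq:stop}, we conclude $\mu_a(\bD_r)\le Cr^\beta m$ for $r<r_0/4$. For
$r\ge r_0/4$, this holds with $C=(4/r_0)^\beta$.
\end{proof}

Now fix $f$ and $\beta\in(0,\beta_f)$. Then $L:=d^{1/\beta}>e^{\chi_f}\ge\sqrt d$,
so \eqref{eq:lip} holds for $\cF=\{F\}$ and some $C_0$. Proposition
\ref{th:family} gives \eqref{eq:schwarz}.

Conversely, suppose that the assertion holds for some $\beta>0$ and some
$m_0\in(0,1)$. By \eqref{eq:small}, every unitary parametrization $\iota$ of a
line satisfies $(\iota^*T)(\bD_r)\le C'r^\beta$ for $r\le R_0$, with $C'$
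independent of $\iota$. Fix $s\in(0,R_0]$ with $C's^\beta\le m_0$, and set
$r_n:=sd^{-n/\beta}$. Then $d^n(\iota^*T)(\bD_{r_n})\le m_0$. Applying
\eqref{eq:claim} to $a(\zeta)=\iota(r_n\zeta)$, we get
\begin{gather*}
 |(f^n\circ\iota)'(0)|\le C/r_n=(C/s)\,d^{n/\beta}.
\end{gather*}
Every unit tangent vector of $\bP^k$ is of the form $\iota'(0)$. Hence
$\chi_f\le(\log d)/\beta$, that is, $\beta\le\beta_f$.

Next, the slice of $T$ by a line is a probability measure without atoms. So the
disks $\phi_R(\zeta):=\iota(R\zeta)$ have mass at most $1$, and
$(\phi_R^*T)(\bD_r)\to1$ as $R\to\infty$ for each fixed $r$. Thus the assertion
fails for $m_0=1$. This finishes the proof of Theorem \ref{th:schwarz}. \qed

\medskip
To see \eqref{eq:trace}, write $x=\pi(X)$ with $\|X\|=1$, and use the chart
$X^\perp\ni z\mapsto\pi(X+z)$, which we call the unitary affine chart centered at
$x$. The mean of $u(z):=G_F(X+z)$ over $\{\|z\|=r\}$ is the average of its circle
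means on the lines through $0$. Differentiating in $\log r$, we find that
$r^{2-2k}(\Delta u)(\{\|z\|<r\})$ is a constant multiple of the average of
$(\iota^*T)(\bD_r)$ over these lines. On $\{\|z\|<1\}$, the measures $\Delta u$
and $\sigma_T$ are uniformly comparable, and so are $\|z\|$ and the chordal
distance to $x$. Hence \eqref{eq:schwarz} and \eqref{eq:small} give
\eqref{eq:trace} for $R\le R_0/2$. The remaining radii only affect the constant.

\section{Proof of Theorem \ref{th:bif}}\label{sec:bif}

The critical points of $f_\zeta$ need not be single-valued functions of $\zeta$.
We regard them as one point in a symmetric product of $\bP^1$, on which $f_\zeta$
acts by the construction of Ueda (see \cite{DS10}).

Set $N:=2d-2$, and let $W\cong\bC^{N+1}$ be the space of binary forms of degree
$N$. Every $P\in W$ factors as $P(Z)=\prod_{i=1}^N(Z\wedge Z_i)$ with
$Z_i\in\bC^2$. By homogeneity and compactness, $\|P\|$ is comparable with
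$\prod_i\|Z_i\|$. For a lift $F$ of $f\in\Rat_d$, define
\begin{gather*}
 \widehat F(P)(Z):=\prod_{i=1}^N\bigl(Z\wedge F(Z_i)\bigr).
\end{gather*}
Up to a fixed sign, this is the resultant of the binary forms $P(\cdot)$ and
$Z\wedge F(\cdot)$. So $\widehat F:W\to W$ is a well-defined homogeneous
polynomial map of degree $d$, depending polynomially on $F$. It vanishes only at
$0$, and
\begin{gather*}
 G_{\widehat F}(P)=\sum_{i=1}^NG_F(Z_i).
\end{gather*}
In this notation, DeMarco's formula \cite{DeMarco03} reads
\begin{gather}
 \Lambda(f)=G_{\widehat F}(\det DF)-\frac2d\log|\Res F|-\log d.\label{eq:demarco}
\end{gather}

The lifts $F$ of elements of $K$ with $\Res F=1$ form a compact set. Let $\cF$ be
its image under $F\mapsto\widehat F$, and fix $L>\sqrt d$ bounding the norms of
the differentials of all the induced maps of $\bP(W)$. Then \eqref{eq:lip} holds
with $C_0=1$. By \eqref{eq:demarco}, $\Lambda$ is bounded on $K$.

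Let $(f_\zeta)_{\zeta\in\bD}$ be a holomorphic family with values in $K$. Since
$\bD$ is simply connected and $\Res$ is homogeneous, there is a holomorphic family
of lifts $F_\zeta$ with $\Res F_\zeta=1$. Let $a(\zeta)\in\bP(W)$ be the class of
$\det DF_\zeta$. By \eqref{eq:demarco}, the measure $\mu_a$ associated with
$(\widehat F_\zeta)$ and $a$ equals $\mu_\bif$. Moreover, \eqref{eq:jensen} gives
\begin{gather*}
 \mu_\bif(\bD_s)\log(1/s)\le2\sup_K|\Lambda|,
\end{gather*}
so $\mu_\bif(\bD_s)\le1/2$ for some $s\in(0,1)$ depending only on $K$. Applying
Proposition \ref{th:family} on $\bD_s$, we obtain
\begin{gather*}
 \mu_\bif(\bD_r)\le C(r/s)^\beta\mu_\bif(\bD_s)\quad\text{for }r\le s.
\end{gather*}
After enlarging $C$, the first assertion follows.

Choose $c\in(0,1)$ with $Cc^\beta<1$. Suppose that the bifurcation locus does not
meet $\{cr\le|\zeta|<r\}$. The first assertion, applied to $(f_{r\zeta})$, then
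gives
\begin{gather*}
 \mu_\bif(\bD_r)=\mu_\bif(\bD_{cr})\le Cc^\beta\mu_\bif(\bD_r).
\end{gather*}
These masses are finite, so they vanish, and $0\notin\supp\mu_\bif$. \qed

\section{A uniform thickness property of the Julia sets}\label{sec:thick}

Let $f$ be a holomorphic endomorphism of $\bP^k$ of degree $>1$.

For a line $\ell$, the set $\sJ(f)\cap\ell$ contains the support of the slice of
$T$, so it is non-empty. It may be strictly larger than this support.
Nevertheless, we have the following extension of
\cite{Eremenko92,Hinkkanen93,MR92} to all dimensions.

\begin{mainth}\label{th:thick}
For every holomorphic endomorphism $f$ of $\bP^k$ of degree $>1$, there is
$c\in(0,1)$ with the following properties.
\begin{enumerate}
 \item For every line $\ell$ in $\bP^k$, $\sJ(f)\cap\ell$ is $c$-uniformly perfect.
 \item For every $x\in\sJ(f)$ and every $r\in(0,1]$, in the unitary affine chart
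 centered at $x$, every $\psi\in C_c^\infty(\{\|z\|<2r\})$ with $\psi\ge1$ on
 $\sJ(f)\cap\{\|z\|\le r\}$ satisfies
 \begin{gather*}
  \int|\nabla\psi|^2\ge cr^{2k-2}.
 \end{gather*}
\end{enumerate}
\end{mainth}

Property (2) is the capacity density condition in real dimension $2k$. By the
Wiener criterion and Maz'ya's boundary estimate (see \cite[Chapter 6]{HKM}), it
implies that every Fatou component, periodic or not, is regular for the Dirichlet
problem of the Fubini--Study Laplacian. It also implies that the Green function of
the component decays at the boundary like a power of the distance, with an
exponent depending only on $f$.

\begin{proof}[Proof of Theorem $\ref{th:thick}$]
Fix $\beta\in(0,\beta_f)$, let $C$ be the constant of Theorem \ref{th:schwarz} for
$m_0=2/3$, and choose $c_1\in(0,1/4)$ with $C(2c_1)^\beta<1$.

\subsection*{(i)} We claim that if $\phi:\bD\to\bP^k$ is holomorphic,
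$(\phi^*T)(\bD)\le1/2$, and $\phi(\{c_1\le|\zeta|<1\})\subset\sF(f)$, then
$\phi(0)\in\sF(f)$.

Let $\Phi$ be a holomorphic lift of $\phi$. For $\gamma$ in a small neighborhood
$V$ of the identity in $\mathrm{GL}(k+1,\bC)$, the map $\gamma\circ\phi$ still
sends $\{c_1\le|\zeta|\le3/4\}$ into $\sF(f)$. By \eqref{eq:supp}, the function
$u_\gamma:=G_F(\gamma\Phi)$ is harmonic near this annulus. By \eqref{eq:jensen},
\begin{gather*}
 m_\gamma:=(dd^cu_\gamma)(\bD_{1/2})=(dd^cu_\gamma)(\bD_{c_1})
 =\frac{M_{3/4}(u_\gamma)-M_{1/2}(u_\gamma)}{\log(3/2)}.
\end{gather*}
This is continuous in $\gamma$, so after shrinking $V$ we have $m_\gamma\le2/3$.
Theorem \ref{th:schwarz}, applied on $\bD_{1/2}$, gives
$m_\gamma\le C(2c_1)^\beta m_\gamma$. Hence $m_\gamma=0$, and
\begin{gather*}
 G_F(\gamma\Phi(0))=\int_0^{2\pi}G_F\bigl(\gamma\Phi(e^{i\theta}/2)\bigr)
 \frac{d\theta}{2\pi}\quad\text{for every }\gamma\in V.
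\end{gather*}
By \eqref{eq:supp} again, the integrand is pluriharmonic in $\gamma\in V$. Since
$\gamma\mapsto\gamma\Phi(0)$ is a holomorphic submersion, $G_F$ is pluriharmonic
near $\Phi(0)$. The claim follows.

\subsection*{(ii)} Take $R_0$ as in \eqref{eq:small} for $m_0=1/2$. Let $\iota$ be
a unitary parametrization of a line, centered at $x\in\sJ(f)$. Applying (i) to
$\phi(\zeta)=\iota(R_0r\zeta)$, we find that for every $r\in(0,1]$,
\begin{gather}
 \iota^{-1}(\sJ(f))\cap\{c_1R_0r\le|\zeta|<r\}\ne\emptyset.\label{eq:meet}
\end{gather}
This proves (1) with $c=c_1R_0/2$.

\subsection*{(iii)} We use Pommerenke's theorem \cite[Theorem 1]{Pom79} (see also
\cite{Sugawa03}) in the following form. If $E\subset\bP^1=\bC\cup\{\infty\}$ is
$c$-uniformly perfect, then the logarithmic capacity satisfies
\begin{gather*}
 \Capa\bigl(E\cap\{|\zeta-b|\le s\}\bigr)\ge c's
 \qquad(b\in E\cap\overline{\bD},\ 0<s\le1),
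\end{gather*}
where $c'>0$ depends only on $c$.

Let $x,r,\psi$ be as in (2). Fix a line through $x$ with coordinate $\zeta$ as in
(ii), let $E$ be its intersection with $\sJ(f)$, and let $\psi_\ell$ be the
restriction of $\psi$. By \eqref{eq:meet}, there is $b\in E$ with
$c_1R_0r/2\le|b|\le r/2$. The set $E':=E\cap\{|\zeta-b|\le|b|/4\}$ lies in
$\{|b|/2<|\zeta|<r\}$, and $\Capa E'\ge c_2r$ for some $c_2>0$ depending only on
$f$.

On $\{|\zeta|<|b|/2\}$, replace $\psi_\ell$ by its reflection across the boundary
circle. We obtain a Lipschitz function with compact support in $\bD_{2r}$ which is
$\ge1$ on $E'$. Its Dirichlet integral is at least the capacity of the condenser
$(E',\bD_{2r})$. The Green function of $\bD_{2r}$ is at most
$\log(4r/|\zeta-\zeta'|)$, so this capacity is at least
$2\pi/\log(4r/\Capa E')$. Therefore
\begin{gather*}
 2\int_{|\zeta|>|b|/2}|\nabla\psi_\ell|^2\ge\frac{2\pi}{\log(4/c_2)},
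\end{gather*}
and $\int|\zeta|^{2k-2}|\nabla\psi_\ell|^2\ge c_3r^{2k-2}$ with $c_3>0$ depending
only on $f$. Integrating over all lines through $x$, in polar coordinates, we get
(2).
\end{proof}

\section{A hyperconvexity property of the basins}\label{sec:hyperconvex}

Let $f$ be a holomorphic endomorphism of $\bP^k$ of degree $>1$.

A complex manifold $\Omega$ is hyperconvex if there is a continuous strictly
plurisubharmonic function $\rho:\Omega\to[-1,0)$ such that $\{\rho\le-\epsilon\}$
is compact for every $\epsilon>0$. Hyperconvex manifolds are Bergman complete
(Chen \cite{Chen04}). A fixed point $p$ of $f$ is semi-parabolic if $1$ is a
simple eigenvalue of $Df(p)$ and all the other eigenvalues lie in $\bD$.

\begin{mainth}\label{th:hyperconvex}
Let $\Omega$ be a Fatou component of a holomorphic endomorphism $f$ of $\bP^k$ of
degree $>1$. Suppose that, after replacing $f$ by an iterate, one of the following
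holds on $\Omega$.
\begin{itemize}
 \item[(a)] The sequence $(f^n)$ converges to an attracting fixed point.
 \item[(b)] The sequence $(f^n)$ converges to a semi-parabolic fixed point.
 \item[(c)] A subsequence of $(f^n)$ converges to a map with values in a
 hyperconvex locally closed submanifold $\Sigma$ of $\sF(f)$.
\end{itemize}
Then $\Omega$ is hyperconvex. In case \textup{(a)}, $\rho$ can be chosen so that
$-\rho\le C\dist(\cdot,\partial\Omega)^\alpha$ for some $C,\alpha>0$.
\end{mainth}

Case (c) includes the basins of Siegel disks and Herman rings, for which $\Sigma$
is a disk or an annulus of finite modulus. By the classification of
Forn{\ae}ss--Sibony \cite{FS95} and Ueda \cite{Ueda08}, every recurrent Fatou
component in $\bP^2$ other than a Siegel domain satisfies (a) or (c).

The proof combines the bounded lifts used by Ueda \cite{Ueda94} with a Wiener-type
iteration. Iterations of this kind appear, for instance, in Siciak
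\cite{Siciak97} and Chen \cite{Chen21}.

\begin{proof}
Set $g:=g_F$ and $\kappa:=\max|g|$, and define
\begin{gather*}
 v(z,w):=\log[z,w]-g(z)-g(w)-2\kappa-1.
\end{gather*}
Then
\begin{gather}
 \log[z,w]-4\kappa-1\le v(z,w)\le\log[z,w]-1\le-1.\label{eq:kernel}
\end{gather}
In terms of local holomorphic lifts, $v$ equals
$\log\|Z\wedge W\|-G_F(Z)-G_F(W)$ up to a constant. So by \eqref{eq:supp}, $v$ is
plurisubharmonic on $\sF(f)\times\sF(f)$. We will also use that
$\Omega\cap f^{-n}(Q)$ is compact for every compact $Q\subset\sF(f)$. This holds
because $\sF(f)$ is totally invariant and $\Omega$ is closed in $\sF(f)$.

\subsection*{(i)} Suppose we are given compact sets $K_0\subset K_1\subset\cdots$
whose interiors cover $\Omega$, and continuous plurisubharmonic functions
$\rho_n:\Omega\to[-1,0)$, such that for every $n\ge0$,
\begin{gather}
 \rho_{n+1}=-1\text{ on }K_n\quad\text{and}\quad
 \rho_n\ge-\tfrac34\text{ on }\Omega\setminus K_n.\label{eq:steps}
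\end{gather}
Put $\theta:=7/8$ and $\varphi_0:=\rho_0$, and define inductively
\begin{gather*}
 \varphi_{n+1}:=\begin{cases}
  \varphi_n&\text{on }K_n,\\
  \max\{\varphi_n,\theta^{n+1}\rho_{n+1}\}&\text{on }\Omega\setminus K_n.
 \end{cases}
\end{gather*}
Assume that $\varphi_n$ is continuous and plurisubharmonic. We have
$\varphi_n\ge\theta^n\rho_n\ge-\frac34\theta^n$ on $\Omega\setminus K_n$, hence
also on $\partial K_n$. There,
$\theta^{n+1}\rho_{n+1}=-\theta^{n+1}<-\frac34\theta^n$. So
$\varphi_{n+1}=\varphi_n$ near $K_n$, and $\varphi_{n+1}$ is again continuous and
plurisubharmonic. The sequence is locally eventually constant. Its limit
$\varphi:\Omega\to[-1,0)$ is therefore continuous and plurisubharmonic, and
\begin{gather}
 \varphi\ge-\theta^{n}\quad\text{on }\Omega\setminus K_n.\label{eq:decay}
\end{gather}

The function $b:=(g+\kappa+1)/(2\kappa+1)$ takes values in $(0,1]$, and $-b$ is
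strictly plurisubharmonic on $\Omega$, since $dd^cg=-\omega$ there. Set
\begin{gather*}
 \rho:=-\sqrt{-\varphi\, b}=\max_{s>0}\frac12\Bigl(s\varphi-\frac bs\Bigr).
\end{gather*}
Locally on $\Omega$, the maximum is attained for $s$ in a compact subset of
$(0,\infty)$. Hence $\rho$ is strictly plurisubharmonic, and by \eqref{eq:decay},
$\Omega$ is hyperconvex.

To obtain \eqref{eq:steps}, it suffices to find, for each compact
$K\subset\Omega$, a continuous plurisubharmonic $\rho_K:\Omega\to[-1,0)$ such that
\begin{gather}
 \rho_K=-1\text{ on }K\quad\text{and}\quad\{\rho_K\le-\tfrac34\}\text{ is compact};
 \label{eq:onestep}
\end{gather}
the sets $K_n$ and the functions $\rho_n$ can then be chosen alternately.

\subsection*{(ii)} In case (a), let $p$ be the fixed point. By \eqref{eq:kernel},
for large $t$ the compact neighborhood $Q:=\{z\in\bP^k:v(z,p)\le-t\}$ of $p$ lies
in the basin of $p$. Replacing $f$ by an iterate, which does not change $g$, we
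may assume that $v(f(\cdot),p)\le-2t$ on $Q$. Then
\begin{gather*}
 K_n:=\Omega\cap f^{-n}(Q),\qquad
 \rho_n:=\max\Bigl\{-1,\frac{v(f^n(\cdot),p)}{2t}\Bigr\}
\end{gather*}
satisfy the assumptions of (i). Let $L>1$ be a chordal Lipschitz constant of $f$.
Every point of $K_n$ has distance at least $L^{-n}\dist(Q,\sJ(f))$ from
$\sJ(f)\supset\partial\Omega$. So \eqref{eq:decay} gives the stated estimate, with
$\alpha=\log(8/7)/(2\log L)$.

\subsection*{(iii)} In case (b), the fixed point is isolated, because $f$ has
degree $>1$. By the normal form of Ueda \cite{Ueda86} and Hakim
\cite[\S 2]{Hakim94}, there are an integer $q\ge1$, a constant $\lambda\in(0,1)$,
and coordinates $(x,y)\in\bC\times\bC^{k-1}$ on a bounded neighborhood $U$ of the
fixed point, centered there, in which $(x',y')=f(x,y)$ satisfies
\begin{gather*}
 x'=x-x^{q+1}+O(x^{q+2}),\qquad\|y'\|\le\lambda\|y\|+O(|x|^2).
\end{gather*}
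For $x\ne0$, the function $\xi:=1/(qx^q)$ satisfies $\xi'=\xi+1+O(x)$. Hence for
small $\epsilon$ and large $R$, the open set
$P:=\{\operatorname{Re}\xi>R,\ \|y\|<\epsilon\}\subset U$ is forward invariant,
and so lies in $\sF(f)$.

Let $K\subset\Omega$ be compact. We may assume that $K$ is non-empty and
connected. Choose a neighborhood $V\Subset\Omega$ of $K$ and $n_0$ such that
$f^n(V)\subset U$ for all $n\ge n_0$. The open set $f^{n_0}(V)$ does not meet
$\{x=0\}$. Indeed, near a point of intersection we would have
$x\circ f^j=x-jx^{q+1}+O(x^{q+2})$ for every $j$, contradicting Cauchy's estimate
for these uniformly bounded functions.

So $\xi\circ f^{n_0}$ is bounded on $K$. Since $x\circ f^n\to0$ uniformly on $K$,
we first get $\xi\circ f^n\sim n$, and then
\begin{gather*}
 \xi\circ f^n=n+O(n^{1-1/q}\log n),\qquad y\circ f^n=O(n^{-2/q}),
\end{gather*}
uniformly on $K$. As $K$ is connected, it follows that
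$\diam f^n(K)=O(n^{-2/q}\log n)$. Fix $z_0\in K$. The same estimates show that,
for some $c>0$ and all large $n$, $P$ contains $B(f^n(z_0),cn^{-1/q})$. Set
$t:=(\log n)/q$ and
\begin{gather*}
 \rho_K:=\max\Bigl\{-1,\frac{4}{7t}\,v\bigl(f^n(\cdot),f^n(z_0)\bigr)\Bigr\}.
\end{gather*}
For large $n$, \eqref{eq:kernel} gives $\rho_K=-1$ on $K$. It also shows that
$\rho_K(z)\le-3/4$ implies
\begin{gather*}
 [f^n(z),f^n(z_0)]\le e^{4\kappa+1}n^{-21/(16q)}\le\frac c2\,n^{-1/q}.
\end{gather*}
Thus $f^n$ maps $\{\rho_K\le-3/4\}$ into a compact subset of $\sF(f)$, and
\eqref{eq:onestep} holds.

\subsection*{(iv)} In case (c), let $f^{n_j}\to\tau:\Omega\to\Sigma$, and let
$\rho_\Sigma:\Sigma\to[-1,0)$ be as in the definition of hyperconvexity. Given a
compact $K\subset\Omega$, choose $\epsilon>0$ such that
$\rho_\Sigma\circ\tau\le-\epsilon$ on $K$. The set
$\Sigma':=\{\rho_\Sigma\le-\epsilon/2\}$ is compact. By \eqref{eq:kernel}, for
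large $t$,
\begin{gather*}
 Q:=\{z\in\bP^k:v(z,w)\le-t\text{ for some }w\in\Sigma'\}
\end{gather*}
is a compact subset of $\sF(f)$. Choose $j$ with $v(f^{n_j},\tau)\le-2t$ on $K$,
and set
\begin{gather*}
 \rho_K:=\max\Bigl\{-1,\ \frac{\rho_\Sigma\circ\tau}{\epsilon},\
 \frac{v(f^{n_j},\tau)}{2t}\Bigr\}.
\end{gather*}
Then $\rho_K=-1$ on $K$. If $\rho_K(z)\le-3/4$, then $\tau(z)\in\Sigma'$ and
$f^{n_j}(z)\in Q$. Hence \eqref{eq:onestep} holds in this case too.
\end{proof}

\end{document}
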